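\documentclass[letterpaper, 11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{bbm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[letterpaper, left=3cm,right=3cm, top=3cm, bottom=3cm]{geometry}

\newcommand{\KK}{{\mathbb K}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\one}{{\mathbbm 1}}
\newcommand{\Ext}{{\textup{Ext}}}
\newcommand{\Hom}{{\textup{Hom}}}
\newcommand{\End}{{\textup{End}}}
\newcommand{\Sym}{{\mathrm{Sym}}}
\newcommand{\Ind}{{\mathrm{Ind}}}
\newcommand{\Cf}{{\mathrm{Cf}}}
\newcommand{\Gr}{{\mathrm{Gr}}}
\newcommand{\ab}{{\mathrm{ab}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\inEnd}{{\underline{\textup{End}}}}
\newcommand{\inHom}{{\underline{\textup{Hom}}}}
\newcommand{\fu}{{\mathfrak{u}}}
\newcommand{\fv}{{\mathfrak{v}}}
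\newcommand{\fh}{{\mathfrak{h}}}
\newcommand{\fn}{{\mathfrak{n}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\sC}{{\mathcal{C}}}
\newcommand{\sE}{{\mathcal{E}}}
\newcommand{\sG}{{\mathcal{G}}}
\newcommand{\sH}{{\mathcal{H}}}
\newcommand{\sO}{{\mathcal{O}}}
\newcommand{\sP}{{\mathcal{P}}}
\newcommand{\sU}{{\mathcal{U}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\bS}{{\mathbf{S}}}
\newcommand{\Rep}{{\mathbf{Rep}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{thm}{subsection}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Tannakian fundamental groups of arbitrary iterated extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an object with a $k$-step filtration in a neutral tannakian category over a field of characteristic zero. We determine the subgroup of the fundamental group of $M$ that acts trivially on the graded pieces, in terms of one explicit extension. Nothing is assumed about $k$, the filtration or the graded pieces. This extends a description given by Eskandari for $k=3$ under two hypotheses. We also find the exact tensor degree that is needed to detect this subgroup: it is $\lfloor k/2\rfloor$. The object $\inEnd(M)$, which suffices for weight filtrations by a theorem of Deligne, suffices for all $k$-step filtrations if and only if $k\leq 4$.
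\end{abstract}
\maketitle

\section{Introduction}\label{sec: intro}

Let $\bT$ be a neutral tannakian category over a field $\KK$ of characteristic zero. Consider a nonzero object $M$ of $\bT$ with a filtration
\begin{equation}\label{eq: filtration}
0=M_0\subset M_1\subset\cdots\subset M_k=M \hspace{.4in} (k\geq 2).
\end{equation}
Put $A_i=M_i/M_{i-1}$, and let $\bS$ be the tannakian subcategory generated by the $A_i$. The elements of the fundamental group of $M$ that act trivially on all the $A_i$ form a unipotent normal subgroup, which is the unipotent radical when the $A_i$ are semisimple. Its Lie algebra is a Lie subobject
\[
\fu(M)\ \subset\ \fn:=W_{-1}\inEnd(M),
\]
where $W_{-j}\inEnd(M)$ consists of the endomorphisms that send each $M_i$ into $M_{i-j}$. The problem considered in this paper is to recover $\fu(M)$ from the extensions that make up \eqref{eq: filtration}.

For $k=2$ the problem was solved by Bertrand \cite{Ber01}, Hardouin \cite{Har06}, and Eskandari and Murty \cite{EM1}. The case $k=3$ is that of blended extensions. It was studied for differential equations in \cite{Ber01} and \cite{Har05}, and for general $\bT$ by Eskandari \cite[Theorem A]{Es24} under the following two hypotheses:
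\begin{itemize}
\item[(C1)] The $A_i$ are semisimple.
\item[(C2)] $\Hom(\inHom(A_2,A_1)\oplus\inHom(A_3,A_2),\,\inHom(A_3,A_1))=0$.
\end{itemize}
He shows that $\fu(M)$ is then determined by $\fu_{-2}(M)=\fu(M)\cap\inHom(A_3,A_1)$ and the quotient $\fu_{-1}(M)=\fu(M)/\fu_{-2}(M)$. The quotient is given by an explicit splitting condition. The two characterizations of $\fu_{-2}(M)$ are less explicit, as they involve $\Ext$ groups of the whole tannakian categories $\langle M_2\oplus M/M_1\rangle^\otimes$ and $\langle M\rangle^\otimes$. In the sequel \cite{Es26} he describes the first graded piece of $\fu(M)$ for all $k$, with no hypotheses. For block-triangular differential systems there is also an algorithm of Dreyfus and Weil \cite{DW22}.

A complete answer is known for weight filtrations. Let $E\subset W_0\inEnd(M)$ be the subobject of endomorphisms that act on every $A_i$ as $-i\lambda$, for one scalar $\lambda$. Taking $\lambda$ defines an extension
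\[
\sE:\hspace{.3in} 0\longrightarrow\fn\longrightarrow E\xrightarrow{\ \varepsilon\ }\one\longrightarrow 0.
\]
Up to sign, $\sE$ is the sum in $\Ext^1(\one,\fn)$ of the classes of $0\to M_i\to M\to M/M_i\to 0$. Deligne \cite[Appendix]{Jo14} proved that if \eqref{eq: filtration} comes from a functorial weight filtration of $\bT$, then $\fu(M)$ is the smallest subobject $\fv$ of $\fn$ such that the pushforward $\sE/\fv$ splits. Without weights this is false, already for a Jordan block of size $3$ (Remark \ref{rem: Jordan}).

Our first result describes all of $\fu(M)$, for every $k$ and with no hypotheses. We replace $E$ by
\[
P:=\Sym^{k-1}E .
\]
Let $P_+$ be the kernel of the induced map $\varepsilon:P\to\one$. The bracket $\fn\otimes E\to\fn$ extends by the Leibniz rule to an action $\fn\otimes P\to P_+$, which we also write as a bracket. Every Lie subobject $\fv$ of $\fn$ thus gives an extension
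\[
\sP_\fv:\hspace{.3in} 0\longrightarrow P_+/[\fv,P]\longrightarrow P/[\fv,P]\longrightarrow\one\longrightarrow 0.
\]
As in \cite{EM2}, an extension of $\one$ is said to \emph{originate from} $\bS$ if it is a pushforward of an extension in $\bS$. Under (C1) this just means that it splits.

\begin{mainthm}\label{thm: A}
For every filtered object \eqref{eq: filtration} the following hold.
\begin{itemize}[wide]
\item[(a)] (Determination of $\fu(M)$.) The object $\fu(M)$ is the smallest Lie subobject $\fv$ of $\fn$ such that $\sP_\fv$ originates from $\bS$. In particular, under (C1) it is the smallest one such that $\sP_\fv$ splits. {\em (See Theorem \ref{thm: smallest}.)}
\item[(b)] (Computation of $\fu(M)$ in $k-1$ steps.) For every Lie subobject $\fh$ of $\fn$ containing $\fu(M)$ there is a canonical extension
\[
\sC(\fh):\hspace{.3in} 0\longrightarrow\fh^\ab\longrightarrow P/[\fh,P_+]\longrightarrow P/[\fh,P]\longrightarrow 0
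\]
whose two ends are in $\bS$. The image of $\fu(M)$ in $\fh^\ab$ is the smallest subobject $Y$ such that $\sC(\fh)/Y$ lies in $\bS$ (under (C1): splits). Starting with $\fh_0=\fn$, let $\fh_{j+1}$ be the preimage in $\fh_j$ of this subobject of $\fh_j^\ab$. Then
\[
[\fh_{k-2},\fh_{k-2}]=[\fu(M),\fu(M)]\hspace{.3in}\text{and}\hspace{.3in}\fh_{k-1}=\fu(M).
\]
{\em (See Theorem \ref{thm: recursion}.)}
\item[(c)] (Blended extensions without (C2).) Suppose that $k=3$ and (C1) holds. Let $\fm\subset\fn$ be the preimage of $\fu_{-1}(M)$. Then $E$ contains an extension $E'$ of $\one$ by $\fm$, and the bracket of $E'$ induces an automorphism $\theta$ of $\fm^\ab$. If $Y$ is the smallest subobject of $\fm^\ab$ modulo which $E'/[\fm,\fm]\to\one$ splits, then $\fu(M)$ is the preimage of $\theta^{-1}(Y)$ in $\fm$. {\em (See Proposition \ref{prop: blended}.)}
\item[(d)] (Optimality.) For every $k$, part (a) becomes false if the exponent $k-1$ in the definition of $P$ is lowered. {\em (See Proposition \ref{prop: exponent}.)}
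\end{itemize}
\end{mainthm}

For $k=2$ we have $\sP_\fv=\sE/\fv$, and (a) is the theorem of \cite{EM1}. Two classical ideas from differential Galois theory lie behind (a) and (b): one reduces a torsor to its smallest structure group, and one controls a unipotent group by its abelianization (see \cite{Ko69} and \cite{DW22}). The torsor here is that of the splittings of \eqref{eq: filtration}, and $P$ turns the question of reducing it into a linear one.

\medskip
Deligne's description takes place inside $\inEnd(M)$ for every $k$, whereas the degree of $P$ grows with $k$. Part (d) leaves open whether some quite different description could stay in bounded degree. Our second result settles this. By a \emph{tensor construction} we mean a nonzero finite direct sum $X$ of objects $M^{p,q}=M^{\otimes p}\otimes(M^\vee)^{\otimes q}$. We say that $X$ \emph{detects} $\fu(M)$ if the following two conditions hold:
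\begin{itemize}
\item[(D1)] $\fu(M)$ is the stabilizer in $\fn$ of all the subobjects of the objects $S\otimes X$ with $S\in\bS$. Here $\fn$ acts on the factor $X$.
\item[(D2)] Every object of $\langle M\rangle^\otimes$ that is an extension of two objects of $\bS$ is a subquotient of $S\otimes X$ for some $S\in\bS$.
\end{itemize}
Condition (D2) says where to find the elements of groups such as $\Ext^1_{\langle M\rangle^\otimes}(A_3,A_1)$, which appears in \cite[Theorem A(f)]{Es24}. Put $T_n(M)=\bigoplus_{p+q\leq n}M^{p,q}$.

\begin{mainthm}\label{thm: B}
Fix $\KK$ and integers $k\geq 2$ and $n\geq 1$.
\begin{itemize}[wide]
\item[(a)] The object $T_n(M)$ detects $\fu(M)$ for all $\bT$ and all $k$-step filtered objects $M$ if and only if $n\geq\lfloor k/2\rfloor$. In that case its summand $M^{n,0}\oplus M^{0,n}$ already does. {\em (See Proposition \ref{prop: sufficient} and Theorem \ref{thm: counterexample}.)}
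\item[(b)] The object $\inEnd(M)$ detects $\fu(M)$ for all $\bT$ and all $k$-step filtered objects $M$ if and only if $k\leq 4$. {\em (See Propositions \ref{prop: sufficient} and \ref{prop: five}.)}
\end{itemize}
Outside these ranges each of (D1) and (D2) fails for some $M$ whose graded pieces are direct sums of copies of $\one$.
\end{mainthm}

The main difficulty is the lower bound in (a). The obvious examples, such as truncated polynomial rings, are graded, and a grading makes the group visible in degree $2$, as in Deligne's theorem. We construct a nilpotent algebra from short chains of points that lie close to an orbit of a free circle action on a contractible space. It is approximately graded by arc length, but the topology of the action prevents an exact grading.

\medskip\par
\noindent{\bf Application to realization functors.} One often wants to know whether $\fu(M)$ is preserved by a tensor functor, such as a realization of motives. In \S\ref{sec: application} we show that, once the semisimple part is under control, this is equivalent to fullness of the functor in tensor degree $\lfloor k/2\rfloor$. Neither category needs to have weights, and the degree is optimal.

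\medskip\par
\noindent{\bf Conventions.} Tannakian subcategories are full and closed under subquotients. The $A_i$ may be zero, so a filtration with $k$ steps also counts as one with more steps. If $\sE$ is an extension by $X$ and $Y\subset X$, then $\sE/Y$ is its pushforward to $X/Y$. A \emph{character} of a unipotent group is a homomorphism to $\Ga$.

\section{The setup and preliminary constructions}\label{sec: setup}

\subsection{}\label{sec: notation}
Choose a fiber functor, and use it to identify $\langle M\rangle^\otimes$ with $\Rep(\sG)$, where $\sG$ is the fundamental group of $M$ (see \cite{DM82}). We denote an object and its underlying vector space by the same letter. Write $\fu=\fu(M)$, $\sU=\exp\fu$ and $W_{-j}=W_{-j}\inEnd(M)$. Then $\bS=\Rep(\sG/\sU)$, so an object of $\langle M\rangle^\otimes$ is in $\bS$ if and only if $\fu$ acts on it by zero. Under (C1) the category $\bS$ is semisimple. The action of $\fu$ on $\fn$, $E$ and $P$ that comes from $\sG$ is the bracket action.

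Fix $t\in E$ with $\varepsilon(t)=1$. It is diagonalizable, and its eigenspaces split \eqref{eq: filtration}. The eigenvalues of $\ad t$ give a Lie algebra grading
\[
\fn=\bigoplus_{w=1}^{k-1}\fn_w,\hspace{.4in} W_{-j}=\bigoplus_{w\geq j}\fn_w\quad(j\geq 1).
\]
In general $\fu$ is not a graded subspace for any choice of $t$.

We will use several times that a subalgebra of a nilpotent Lie algebra $\fh$ which surjects onto $\fh^\ab$ is equal to $\fh$.

\subsection{}
Theorem \ref{thm: A}(a,b) rests on the following lemma.

\begin{lemma}\label{lem: key}
Let $\fh$ be a Lie subalgebra of $\fn$ and $\chi$ a linear form on $\fh$ that vanishes on $[\fh,\fh]$. There is a linear form $\lambda$ on $P$ such that
\[
\lambda([x,p])=\chi(x)\,\varepsilon(p)\hspace{.3in}\text{for all $x\in\fh$ and $p\in P$.}
\]
\end{lemma}

\begin{proof}
Put $r=k-1$. The grading of $\fn$ induces gradings of the enveloping algebra $U(\fn)$ and of $P$, with $t$ in degree $0$. Let $\alpha:U(\fn)\to P$ be the map of left $\fn$-modules with $\alpha(1)=t^r$. It is graded, and $\varepsilon\circ\alpha$ is the counit of $U(\fn)$, which we also denote by $\varepsilon$. If $y_1,\dots,y_j\in\fn$ are homogeneous of degrees $w_1,\dots,w_j$ and $j\leq r$, then
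\[
\alpha(y_1\cdots y_j)=\frac{r!}{(r-j)!}\prod_{i=1}^j(-w_i)\cdot y_1\cdots y_j\,t^{r-j}\ +\ (\text{terms divisible by }t^{r-j+1}).
\]
A monomial of degree at most $r$ has at most $r$ factors from $\fn$. By the Poincar\'e--Birkhoff--Witt theorem, $\alpha$ is therefore bijective in degrees at most $r$. Hence
\[
U(\fn)/U(\fn)_{\geq k}\ \cong\ P/P_{\geq k}.
\]
It is now enough to find a form $\lambda$ on $U(\fn)$ that vanishes on $U(\fn)_{\geq k}$ and satisfies $\lambda(xa)=\chi(x)\varepsilon(a)$ for $x\in\fh$ and $a\in U(\fn)$.

Choose a basis $x_1,\dots,x_m$ of $\fn$ such that $x_1,\dots,x_l$ is a basis of $\fh$ and each $W_{-j}$ ($j\geq 1$) is spanned by a subset of the basis. Call the largest $j$ with $x_i\in W_{-j}$ the weight of $x_i$. Define $\lambda$ on the ordered monomials $x_1^{e_1}\cdots x_m^{e_m}$ by $\lambda(x_i)=\chi(x_i)$ for $i\leq l$, and by zero on all the others.

On $U(\fh)$, the form $\lambda$ is the coefficient of $z$ in the algebra homomorphism $U(\fh)\to\KK[z]$ given by $x\mapsto\chi(x)z$. Also $\lambda(ab)=\lambda(a)\varepsilon(b)$ if $a\in U(\fh)$ and $b$ is an ordered monomial in $x_{l+1},\dots,x_m$. This gives the required identity. Finally, $U(\fn)_{\geq k}$ is spanned by the products of basis elements of total weight at least $k$. Since $[W_{-i},W_{-j}]\subset W_{-i-j}$, it is spanned by the ordered ones among them. No single $x_i$ has weight at least $k$, so $\lambda$ vanishes on $U(\fn)_{\geq k}$.
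\end{proof}

\section{The determination of $\fu(M)$}\label{sec: determination}

\subsection{}
We start with part (a) of Theorem \ref{thm: A}.

\begin{thm}\label{thm: smallest}
Let $\fv$ be a Lie subobject of $\fn$. Then $\sP_\fv$ originates from $\bS$ if and only if $\fu(M)\subset\fv$.
\end{thm}

\begin{proof}
If $\fu\subset\fv$, then $\fu$ acts by zero on $P/[\fv,P]$, so $\sP_\fv$ is itself an extension in $\bS$.

Suppose that $\sP_\fv$ originates from $\bS$. Then $P/[\fv,P]$ has a $\sU$-invariant element above $1$. In other words, there is $p\in P$ with $\varepsilon(p)=1$ and $[\fu,p]\subset[\fv,P]$. Since $\fv$ is a subobject we have $[\fu,\fv]\subset\fv$, so $\fh=\fu+\fv$ is a Lie algebra. Let $\chi$ be a linear form on $\fh$ that vanishes on $\fv+[\fh,\fh]$, and let $\lambda$ be given by Lemma \ref{lem: key}. Then $\lambda$ vanishes on $[\fv,P]$. Thus $\chi(x)=\lambda([x,p])=0$ for $x\in\fu$, and $\chi=0$. So $\fv$ surjects onto $\fh^\ab$, and $\fv=\fh$.
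\end{proof}

\subsection{}\label{sec: C(h)}
Let $\fh$ be a Lie subobject of $\fn$. The action of $\fh$ on $P$ induces a morphism
\[
\fh=\fh\otimes(P/P_+)\longrightarrow P/[\fh,P_+]
\]
with image $[\fh,P]/[\fh,P_+]$. Its kernel contains $[\fh,\fh]$, because $[\fh,P]\subset P_+$. The kernel is no larger, because the forms $\lambda$ of Lemma \ref{lem: key} vanish on $[\fh,P_+]$. This constructs the extension $\sC(\fh)$. The construction involves no choices.

\begin{thm}\label{thm: recursion}
Suppose $\fu(M)\subset\fh$. The two ends of $\sC(\fh)$ are in $\bS$. For a subobject $Y$ of $\fh^\ab$, the extension $\sC(\fh)/Y$ lies in $\bS$ if and only if $Y$ contains the image of $\fu(M)$. The sequence $(\fh_j)$ of Theorem \ref{thm: A}(b) satisfies
\[
\fu(M)\subset\fh_j\subset\fu(M)+W_{-j-1}.
\]
In particular $[\fh_{k-2},\fh_{k-2}]=[\fu(M),\fu(M)]$ and $\fh_{k-1}=\fu(M)$.
\end{thm}

\begin{proof}
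An element $x\in\fu$ acts on $P/[\fh,P_+]$ by $p\mapsto\varepsilon(p)\bar x$, where $\bar x$ is its image in $\fh^\ab$. This gives the first two assertions. It follows that $\fh_{j+1}=\fu+[\fh_j,\fh_j]$, which is again a Lie subobject containing $\fu$. The upper inclusion follows by induction from
\[
[\fu+W_{-j-1},\,\fu+W_{-j-1}]\subset[\fu,\fu]+W_{-j-2}.
\]
For the last assertion use $W_{-k}=0$.
\end{proof}

\begin{rem}\label{rem: universal}
Assume (C1). Pull $\sC(\fu)$ back along a splitting $\one\to P/[\fu,P]$ of $\sP_\fu$. We get an extension of $\one$ by $\fu^\ab$ in which $x\in\fu$ sends every lift of $1$ to $\bar x$. Taking pushforwards of it gives an explicit inverse to the isomorphism $\Ext^1_{\langle M\rangle^\otimes}(\one,Y)\to\Hom(\fu^\ab,Y)$, for $Y\in\bS$, that is used in \cite{Es24} and \cite{Es26}.
\end{rem}

\subsection{}
For blended extensions satisfying (C1) one can stay inside $E$. Let $k=3$, so that $W_{-2}=\inHom(A_3,A_1)$ is central in $\fn$. Put $\fm=\fu+W_{-2}$. This is the preimage of $\fu_{-1}(M)$, and it is known explicitly from \cite[Theorem A(b)]{Es24}. We have $[\fm,\fm]=[\fu,\fu]$.

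Since $[t,x]\equiv x$ modulo $W_{-2}$ for $x\in\fn$, we have $[E,\fm]\subset\fm$. Thus $E/\fm$ is in $\bS$, and $\sE/\fm$ splits by (C1). Choose a splitting, that is, a subobject $E'\subset E$ which is an extension of $\one$ by $\fm$. Let $\sE'$ be the resulting extension of $\one$ by $\fm^\ab$. The bracket $E'\otimes\fm\to\fm$ induces a morphism
\[
\theta:\ \fm^\ab=(E'/\fm)\otimes\fm^\ab\longrightarrow\fm^\ab.
\]
It is multiplication by $2$ on $W_{-2}/[\fm,\fm]$ and the identity on the quotient $\fu_{-1}(M)$. So it is invertible.

\begin{prop}\label{prop: blended}
The smallest subobject $Y$ of $\fm^\ab$ such that $\sE'/Y$ splits is $\theta(\fu(M)/[\fm,\fm])$.
\end{prop}

\begin{proof}
An element $x\in\fu$ acts on $E'/[\fm,\fm]$ by $v\mapsto-\varepsilon(v)\theta(\bar x)$. By (C1), the extension $\sE'/Y$ splits if and only if $\fu$ acts on it by zero.
\end{proof}

\begin{rem}\label{rem: Jordan}
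Under (C2) the two eigenspaces of $\theta$ have no simple constituent in common. Then $\theta$ preserves every subobject, and it may be omitted. In general it may not. Let $\Ga$ act on $M=\KK^3$ through a regular nilpotent matrix $e$, and filter $M$ by the kernels of the powers of $e$. The lines $\fv_c=\KK(e+ce^2)$, $c\in\KK$, are Lie subobjects with the same two graded pieces as $\fu=\fv_0$. Since $[e,t+\fn]=-e+\KK e^2$, every $\sE/\fv_c$ splits, but $\sE$ does not. So here $\fu(M)$ is singled out neither by its graded pieces nor by Deligne's condition.
\end{rem}

\subsection{}
We end this section with part (d) of Theorem \ref{thm: A}. The exponent $0$ gives $P=\one$ and clearly does not work.

\begin{prop}\label{prop: exponent}
Let $1\leq r\leq k-2$. There are a $k$-step filtered object $M$ with all $A_i=\one$ and a Lie subobject $\fv\subsetneq\fu(M)$ such that $\Sym^rE/[\fv,\Sym^rE]\to\one$ splits.
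\end{prop}

\begin{proof}
Let $M=\KK^k$ with its standard flag, and let $t$ be diagonal. In terms of matrix units put $e=\sum_iE_{i,i+1}$, $z=e^{k-1}=E_{1,k}$ and $y=E_{k-1,k}$. Regard $M$ as a representation of the commutative group $\exp(\KK e+\KK z)$, and take $\fv=\KK e$. We show that the class of $t^r$ is invariant. As $[z,t^r]=-r(k-1)zt^{r-1}$, we must check that $zt^{r-1}\in[e,\Sym^rE]$.

We have $z=(\ad e)^{k-2}y$. By the Leibniz rule,
\[
z\,t^{r-1}\equiv\pm\,y\cdot(\ad e)^{k-2}(t^{r-1})\quad\text{modulo }[e,\Sym^rE].
\]
The right side is zero, because $(\ad e)^2t=0$ and $k-2>r-1$.
\end{proof}

\section{The characterization of $\fu(M)$ by tensors of bounded degree}\label{sec: tensors}

\subsection{}
We first translate (D1) and (D2) into a property of characters. Let $X$ be a tensor construction and $\sH$ a closed subgroup of $\exp\fn$. Let $\Cf(X,\sH)\subset\sO(\sH)$ be the span of the matrix coefficients of $X$. It is stable under translations, and it contains the constants because $\sH$ is unipotent.

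\begin{prop}\label{prop: translation}
(a) If for every closed subgroup $\sH\subset\exp\fn$ all characters of $\sH$ lie in $\Cf(X,\sH)$, then $X$ detects $\fu(M)$.

(b) Suppose that a character $\chi$ of $\sH$ does not lie in $\Cf(X,\sH)$, and put $\sH'=\ker\chi$. Then $\sH$ and $\sH'$ span the same subalgebra of $\End_\KK(X)$. Condition (D1) fails for $M$ as an object of $\Rep(\sH')$, and (D2) fails for $M$ as an object of $\Rep(\sH)$.
\end{prop}

\begin{proof}
(a) The quotient $\sG/\sU$ is affine and $\sU$ is unipotent, so $\sG\to\sG/\sU$ is a trivial torsor. Hence $\Ind=\Ind_\sU^\sG$ is exact, and evaluation at the identity $\Ind\, Y\to Y$ is surjective for every $\sU$-module $Y$. For a $\sG$-module $Z$ we have $\Ind\, Z=\sO(\sG/\sU)\otimes Z$ by the tensor identity \cite[I.3.6]{Ja03}. Note also that $\sO(\sG/\sU)$ is a directed union of objects of $\bS$.

Let $\fh$ be the stabilizer in (D1). It is a Lie algebra containing $\fu$. Let $Y\subset X^{\oplus a}$ be a $\sU$-submodule. Then $\Ind\, Y\subset\sO(\sG/\sU)\otimes X^{\oplus a}$ is a union of subobjects of the kind considered in (D1), so it is stable under $1\otimes\fh$. Evaluating at the identity, we see that $Y$ is stable under $\fh$.

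If $\fh\neq\fu$, then $\sH=\exp\fh$ has a nonzero character $\chi$ that vanishes on $\sU$. By hypothesis $\chi(g)=\lambda(gv)$ for some $v\in X^{\oplus a}$ and some linear form $\lambda$. This form vanishes on the $\sU$-module generated by $v$, which is $\sH$-stable. So $\chi=0$, a contradiction. This proves (D1).

Let $Z$ be an extension as in (D2). Its matrix coefficients on $\sU$ are sums of constants and characters. So as a $\sU$-module $Z$ embeds in a sum of copies of $\Cf(X,\sU)$, and hence is a subquotient of some $X^{\oplus a}$. Therefore $Z\subset\Ind\, Z$ is a subquotient of $\sO(\sG/\sU)\otimes X^{\oplus a}$. Since $Z$ is finite-dimensional, (D2) follows.

(b) Let $\fh$ and $\fh'$ be the Lie algebras of the two groups. Let $B\subset\End_\KK(X)$ be the nonunital algebra generated by the image of $\fh$. It is nilpotent, $\fh$ surjects onto $B/B^2$, and the operators $g-1$ and $\log g$ on $X$ agree modulo $B^2$ for $g\in\sH$. If a nonzero form $\lambda$ on $B/B^2$ vanished on $\fh'$, then $g\mapsto\lambda(g-1)$ would be a nonzero multiple of $\chi$ lying in $\Cf(X,\sH)$. So $\fh'$ surjects onto $B/B^2$, and therefore generates $B$.

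For both groups $\bS$ consists of the trivial representations. In $\Rep(\sH')$ the stabilizer in (D1) thus contains $\fh\supsetneq\fh'$. In $\Rep(\sH)$ the extension of $\one$ by $\one$ defined by $\chi$ is not a subquotient of any $X^{\oplus a}$.
\end{proof}

\subsection{}
The next result gives the ``if'' parts of Theorem \ref{thm: B}. For (b) we project the grading derivation of $\fn$ onto a subalgebra that need not be graded. The use of a derivation that exists only on the associated graded is borrowed from Goodwillie's work on cyclic homology \cite{Go85}.

\begin{prop}\label{prop: sufficient}
(a) If $k\leq 2n+1$, then $M^{n,0}\oplus M^{0,n}$ and $T_n(M)$ detect $\fu(M)$.

(b) If $k\leq 3n+1$, then $\inEnd(M)^{\otimes n}$ detects $\fu(M)$.
\end{prop}

\begin{proof}
We check the hypothesis of Proposition \ref{prop: translation}(a). Let $\sH=\exp\fh\subset\exp\fn$, and write $\Cf^{p,q}=\Cf(M^{p,q},\sH)$. Then $\Cf^{p,q}\Cf^{p',q'}\subset\Cf^{p+p',q+q'}$. A character $\chi$ of $\sH$ is a linear function of $\log g$.

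Any $w+1$ consecutive powers of $z$ form a basis of $\KK[z]/(z-1)^{w+1}$. Hence, whenever $p+q=w$, there are constants $c_j$ with
\begin{equation}\label{eq: log}
\log g\equiv\sum_{j=-q}^{p}c_j\,g^j\quad\text{modulo }W_{-w-1}\hspace{.4in}(g\in\sH).
\end{equation}
Taking $p=q=n$ gives (a).

For (b), choose a basis $(x_i)$ of $\fh$ adapted to the filtration $\fh\cap W_\bullet$, and let $w_i$ be the weight of $x_i$. Write $\log g=\sum z_i(g)x_i$. Let $\sO_w$ be the space of polynomials in the $z_i$ of weighted degree at most $w$, where $z_i$ has degree $w_i$. The function $z_i$ depends linearly on $\log g$ modulo $W_{-w_i-1}$. By \eqref{eq: log} it lies in $\Cf^{p,q}$ whenever $p+q=w_i$. It follows that
\begin{equation}\label{eq: low weight}
\sO_{2n}\subset\Cf^{n,n}.
\end{equation}

Choose a linear projection $\pi:\fn\to\fh$ that preserves $W_\bullet$, and write
\[
\pi(g^{-1}[t,g])=\sum_iv_i(g)\,x_i .
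\]
Then $v_i\in\Cf^{1,1}$. Regard the $x_i$ as left invariant derivations of $\sO(\sH)$, and put $\xi=\sum v_ix_i$. The $x_i$ preserve each $\Cf^{j,j}$ and send $\chi$ to constants. So
\begin{equation}\label{eq: xi}
\xi^j\chi\in\Cf^{j,j}\hspace{.3in}\text{for all }j\geq 1.
\end{equation}

Put $x=\sum z_jx_j$ and $\psi(z)=(1-e^{-z})/z$. By the formula for the differential of the exponential map, $\xi z_i$ is the $i$-th coordinate of
\[
\psi(\ad x)^{-1}\,\pi\,\psi(\ad x)\,[t,x].
\]
All the operations here respect $W_\bullet$. So $\xi z_i\in\sO_{w_i}$, and its part of degree $w_i$ is given by the same formula in $\Gr^W\fn$. There $[t,x]$ becomes $\sum w_jz_j\bar x_j$, where $\bar x_j$ is the leading term of $x_j$. This lies in the subalgebra $\Gr^W\fh$, on which $\Gr^W\pi$ is the identity. Thus $\xi z_i\equiv w_iz_i$ modulo $\sO_{w_i-1}$, and hence $(\xi-w)\sO_w\subset\sO_{w-1}$ for all $w$.

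Since $\chi\in\sO_{k-1}\subset\sO_{3n}$, we obtain
\[
\prod_{w=2n+1}^{3n}(\xi-w)\,\chi\ \in\ \sO_{2n}.
\]
The product has degree $n$ in $\xi$ and a nonzero constant term. By \eqref{eq: low weight} and \eqref{eq: xi} we conclude that $\chi\in\Cf^{n,n}$.
\end{proof}

\section{The optimality of the degree bounds}\label{sec: optimality}

By Proposition \ref{prop: translation}(b), the rest of Theorem \ref{thm: B} amounts to finding characters that are not matrix coefficients of given tensors. Our examples all have the following form. Let $J$ be a finite-dimensional associative algebra with $J^k=0$. Take $M=\KK\oplus J$, filtered by the powers of $J$, and let $\sH=1+J$ act by left multiplication. This is a $k$-step filtration, and $\sH$ is a subgroup of $\exp\fn$ with Lie algebra $J$.

\subsection{}
We begin with $\inEnd(M)$. Here it suffices to have a nonconstant function with zero differential on an Artinian scheme. Such failures of the Poincar\'e lemma go back to Reiffen \cite{Re67}.

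\begin{prop}\label{prop: five}
Let $J$ be the maximal ideal of
\[
M=\KK[[x_1,x_2,x_3,x_4]]\big/\big(\,x_i^2-\textstyle\prod_{j\neq i}x_j\ :\ 1\leq i\leq 4\,\big).
\]
Then $J^5=0$, and $\sH=1+J$ has a character that is not in $\Cf(\inEnd(M),\sH)$.
\end{prop}

\begin{proof}
The initial forms $x_i^2$ are a regular sequence, so the associated graded ring of $M$ is $\KK[x_1,\dots,x_4]/(x_1^2,\dots,x_4^2)$. Thus $J^5=0$ and $y=x_1x_2x_3x_4$ is nonzero in $M$. The defining equations are the partial derivatives of $f=\frac13\sum x_i^3-x_1x_2x_3x_4$. In $M$ we have $x_i^3=y$, so $f=y/3$.

An element $a\in J$ acts on $\inEnd(M)$ through $Da=a\otimes1-1\otimes a\in M\otimes M$. Let $I$ be the ideal and $B$ the nonunital subalgebra generated by the $Da$. Taylor's formula gives $Dy=3Df\in I^2$. The identity
\[
(a\otimes1+1\otimes a)\,Db\,Dc=D(ab)\,Dc+D(ac)\,Db-D(bc)\,Da
\]
shows that $B^2$ is an ideal of $M\otimes M$. So $B^2=I^2$, and $Dy\in B^2$.

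Suppose that a character has the form $\chi(g)=\lambda(g\otimes g^{-1})$ with $\lambda$ linear. Differentiating at the identity gives $d\chi(a)=\lambda(Da)$ and $\lambda(B^2)=0$. Hence $d\chi(y)=0$. But $\sH$ is commutative, so it has a character with $d\chi(y)\neq0$.
\end{proof}

\subsection{}\label{sec: necklaces}
The remainder of the section proves the following theorem.

\begin{thm}\label{thm: counterexample}
For every $n\geq1$ there is a finite-dimensional algebra $J$ with $J^{2n+2}=0$ such that $\sH=1+J$ has a character that is not in $\Cf(T_n(M),\sH)$.
\end{thm}

We will construct a linear form on $\sO(\sH)$ that kills $\Cf(T_n(M),\sH)$ but not a certain character. It will be a combination of derivatives attached to cyclic chains of points. These chains carry deletion and rotation operators, as in Connes' cyclic objects \cite{Co83}.

Put $d=2n+1$ and $\delta=1/(10d^2)$. Let $Q$ be the unit sphere of an infinite-dimensional complex Hilbert space; it is contractible. For real $s$ let $R_s$ be multiplication by $e^{2\pi is/d}$. It is an isometry of $Q$, and
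\begin{equation}\label{eq: chord}
\|R_sa-a\|\ \geq\ \frac4d\,\dist(s,d\ZZ)\hspace{.4in}(a\in Q).
\end{equation}
We give each power of $Q$ the maximum metric. A singular simplex in it is called \emph{small} if its image has diameter less than $\delta$.

Let $r=(r_1,\dots,r_j)$ be a sequence of positive integers with sum $|r|\leq d$. Let $N(r)\subset Q^j$ be the space of all $(a_1,\dots,a_j)$ such that, with indices modulo $j$,
\[
a_{i+1}=R_{s_i}a_i\hspace{.3in}\text{for real numbers $s_i\geq r_i$ with $s_1+\dots+s_j=d$.}
\]
Let $C(r)$ be the $\KK$-vector space whose basis is the set of small singular simplices $\Delta^{j-1}\to N(r)$. We number the vertices of $\Delta^{j-1}$ from $1$ to $j$, so that there is one vertex for each coordinate. Write $C_j=C(1,\dots,1)$, with $j$ entries. Then
\begin{equation}\label{eq: monotone}
C(r')\subset C(r)\subset C_j\hspace{.3in}\text{if $r_i'\geq r_i$ for all $i$.}
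\end{equation}

We use three operations. The \emph{mass} of an element of $C_j$ is the sum of its coefficients. A \emph{rotation} of $C_j$ applies the same cyclic permutation to the coordinates and to the vertices. Finally, let $\tau=\{i_1<\dots<i_j\}$ be a nonempty subset of $\{1,\dots,h\}$, with sequence of cyclic gaps
\[
r(\tau)=(i_2-i_1,\ \dots,\ i_j-i_{j-1},\ h+i_1-i_j).
\]
Restricting a simplex to the face spanned by $\tau$, and keeping only the coordinates in $\tau$, gives a \emph{face map}
\[
\partial_\tau:C_h\longrightarrow C(r(\tau)).
\]
Rotations and face maps preserve mass.

\subsection{}
The contractibility of $Q$ is used only in the next lemma.

\begin{lemma}\label{lem: extension}
Let $h\leq d$, and let $\Sigma$ be a family of nonempty subsets of $\{1,\dots,h\}$ that is closed under taking nonempty subsets. Suppose given elements $G_\tau\in C(r(\tau))$ for $\tau\in\Sigma$, all of the same mass. Suppose that for $\tau'\subset\tau$ the element $G_{\tau'}$ is the corresponding face of $G_\tau$. Then there is $G\in C_h$ with $\partial_\tau G=G_\tau$ for all $\tau\in\Sigma$.
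\end{lemma}

\begin{proof}
For $p\geq0$ let $Z_p\subset Q^{p+1}$ be the space of tuples
\[
(a,R_{s_1}a,\dots,R_{s_p}a)\hspace{.3in}\text{with }0\leq s_1\leq\dots\leq s_p\leq d-h.
\]
Deleting and repeating coordinates makes $Z_\bullet$ a simplicial space, and these operations do not increase distances. As $d-h<d$, the space $Z_p$ is homeomorphic to the product of $Q$ and a nonempty convex set. So it is contractible.

Let $B_{p,q}$ be the vector space with basis the small singular $q$-simplices of $Z_p$. These form a bisimplicial vector space. Small simplices compute singular homology \cite[Proposition 2.21]{Hat02}, so for each $p$ the mass is a quasi-isomorphism $B_{p,\bullet}\to\KK$. By the Eilenberg--Zilber theorem \cite[Theorem 8.5.1]{We94}, the diagonal $B=(B_{p,p})_p$ has the homology of the total complex. This is $\KK$, in degree $0$. A simplicial vector space is a Kan complex whose homotopy groups are its homology groups \cite[\S\S8.2--8.3]{We94}. Therefore the elements of $B$ of any given mass form a contractible Kan complex.

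For a subset $\tau\subset\{1,\dots,h\}$ with $p+1$ elements, the map
\[
(a_i)_{i\in\tau}\longmapsto(R_{-i}\,a_i)_{i\in\tau}
\]
is an isometry from $N(r(\tau))$ onto $Z_p$. It identifies $C(r(\tau))$ with $B_{p,p}$, and these identifications respect faces. So the $G_\tau$ define a simplicial map from the subcomplex $\Sigma$ of $\Delta^{h-1}$ to a contractible Kan complex. This map extends to $\Delta^{h-1}$. Let $G$ be the image of the top simplex.
\end{proof}

\subsection{}\label{sec: F}
Suppose that $F=(F_h)_{1\leq h\leq d}$ is a family of rotation invariant elements $F_h\in C_h$. For $j\leq d$ and power series $f_1,\dots,f_j\in u\KK[[u]]$, define $F(f_1,\dots,f_j)\in C_j$ by multilinear expansion from
\[
F(u^{r_1},\dots,u^{r_j})=\partial_{\{1,\ 1+r_1,\ \dots,\ 1+r_1+\dots+r_{j-1}\}}F_{|r|}\ \in\ C(r).
\]
The right side is taken to be zero if $|r|>d$. By rotation invariance, rotating $F(f_1,\dots,f_j)$ permutes the arguments cyclically. Taking the face that omits one index replaces two cyclically adjacent arguments by their product.

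Consider the series
\[
\beta_{2i}=(2\cosh u-2)^i\quad(i\geq1),\hspace{.4in}\beta_{2i+1}=\sinh u\cdot(2\cosh u-2)^i\quad(i\geq0).
\]
Each $\beta_a$ has leading term $u^a$, and is a linear combination of the $e^{zu}$ with $z\in\ZZ$ and $|z|\leq\lceil a/2\rceil$. Since $\beta_1^2=\beta_2+\beta_4/4$, we have
\begin{equation}\label{eq: products}
\beta_a\beta_b=\begin{cases}\beta_{a+b}+\frac14\beta_{a+b+2}&\text{if $a$ and $b$ are odd,}\\ \beta_{a+b}&\text{otherwise.}\end{cases}
\end{equation}
For a sequence $r$ put $\kappa(r)=\sum_i\lceil r_i/2\rceil$, and abbreviate $F(\beta_{r_1},\dots,\beta_{r_j})$ to $F(\beta_r)$.

\begin{prop}\label{prop: F}
There is a family $F$ as above such that $F(\beta_r)=0$ whenever $\kappa(r)\leq n$, and $\mass(F_1)\neq0$.
\end{prop}

\begin{proof}
The equation $F(\beta_r)=0$ involves only the $F_h$ with $h\geq|r|$. We construct the $F_h$ by descending induction. Since $\kappa(r)\leq n$ implies $|r|\leq 2n<d$, there is no equation with $|r|=d$. We take for $F_d$ any rotation invariant element of mass $1$.

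Let $h<d$. Suppose that $F_{h+1},\dots,F_d$ have been chosen and that the equations with $|r|>h$ hold. Let $F'$ be the family formed by these elements, completed by zeros. Let $\Sigma$ be the set of nonempty $\tau\subset\{1,\dots,h\}$ with $\kappa(r(\tau))\leq n$. It is stable under rotations. It is closed under taking nonempty subsets, since merging two gaps does not increase $\kappa$. For $\tau\in\Sigma$ put
\[
G_\tau=-F'(\beta_{r(\tau)}).
\]
As $\beta_a$ is divisible by $u^a$, we have $G_\tau\in C(r(\tau))$ by \eqref{eq: monotone}.

We check compatibility with faces. Let $\tau'$ be obtained from $\tau$ by omitting one element, so that two adjacent gaps $a,b$ are merged. By \eqref{eq: products}, the corresponding face of $G_\tau$ is $G_{\tau'}$ unless $a$ and $b$ are both odd. In that case it is $G_{\tau'}-\frac14F'(\beta_{r''})$, where $r''$ has the entry $a+b+2$ in place of $a,b$. Now $|r''|=h+2$ and $\kappa(r'')=\kappa(r(\tau))\leq n$, so the extra term vanishes by induction. It also follows that all the $G_\tau$ have the same mass, because $G_{\{i\}}=-F'(\beta_h)$ does not depend on $i$.

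Lemma \ref{lem: extension} gives $G\in C_h$ with $\partial_\tau G=G_\tau$ for $\tau\in\Sigma$. The family $(G_\tau)$ is compatible with rotations, so the rotations of $G$ have the same property. Let $F_h$ be their average. If $|r|=h$ and $\kappa(r)\leq n$, let $\tau\in\Sigma$ be the subset containing $1$ with $r(\tau)=r$. Then
\[
F(\beta_r)=\partial_\tau F_h+F'(\beta_r)=0.
\]
This completes the induction.

It remains to consider the mass of $F_1$. The polynomial
\[
\phi(z)=\mass F(e^{zu}-1)=\sum_{h=1}^d\mass(F_h)\,\frac{z^h}{h!}
\]
has degree exactly $2n+1$. By a dimension count, $\beta_1,\dots,\beta_{2n}$ have the same span as the series $e^{zu}-1$ with $z\in\ZZ$ and $|z|\leq n$. So $\phi$ vanishes at these $2n+1$ integers. All its roots are therefore simple, and $\mass(F_1)=\phi'(0)\neq0$.
\end{proof}

\subsection{}\label{sec: algebra}
We now define the algebra. Consider the following quiver with vertex set $Q$. There is one arrow $e_{ab}$ from $a$ to $b$ if $\|b-R_sa\|<2\delta$ for some $s\in[1,d]$, and no arrow otherwise. Choose one such $s$ and call it the length $\ell_{ab}$ of the arrow. By \eqref{eq: chord}, any other such $s$ differs from $\ell_{ab}$ by less than $d\delta\leq1/10$. The length of a path is the sum of the lengths of its arrows.

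A closed path at $a$ of length $L\leq d+1$ has at most $2d$ arrows. So $\|R_La-a\|<4d\delta$, and $\dist(L,d\ZZ)<1/10$ by \eqref{eq: chord}. Hence
\begin{equation}\label{eq: gap}
\text{no closed path has length in }[\,d+\tfrac1{10},\ d+\tfrac9{10}\,].
\end{equation}
Call a closed path of length less than $d+\frac12$ a \emph{turn}. A turn has at most $d$ arrows.

Take the algebra with basis the paths that have at least one arrow. The product is concatenation from left to right, or zero if the paths do not match. Let $\widetilde J$ be its quotient by the ideal generated by all paths with $d+1$ arrows and all elements
\[
e_{ab}e_{bc}-e_{ac}\hspace{.3in}\text{such that the three arrows exist and }|\ell_{ab}+\ell_{bc}-\ell_{ac}|<\tfrac12.
\]
By \eqref{eq: gap}, replacing such a product $e_{ab}e_{bc}$ by $e_{ac}$ inside a path does not affect whether the path is a turn. So there is a well defined linear form
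\[
\tr:\widetilde J\longrightarrow\KK
\]
that is $1$ on turns and $0$ on all other paths. It satisfies $\tr(xy)=\tr(yx)$.

Let $\sigma$ be a basis element of $C_h$. Define its \emph{beads} $b_1,\dots,b_h\in Q$ by letting $b_i$ be the $i$-th coordinate of $\sigma$ at the $i$-th vertex. The beads of $\partial_\tau\sigma$ are the $b_i$ with $i\in\tau$. If $(a_1,\dots,a_h)$ is any point in the image of $\sigma$, then $\|b_i-a_i\|<\delta$ for all $i$. This has two consequences. First, the beads are distinct, by \eqref{eq: chord}. Second, with indices modulo $h$ and $1\leq m\leq h$, there is an arrow from $b_i$ to $b_{i+m}$. Its length is within $1/10$ of the sum $s_i+\dots+s_{i+m-1}$ of the gaps of $(a_1,\dots,a_h)$. The relations of $\widetilde J$ therefore give
\begin{equation}\label{eq: arcs}
e_{b_ib_{i+1}}\cdots e_{b_{i+m-1}b_{i+m}}=e_{b_ib_{i+m}}\hspace{.4in}(1\leq m\leq h).
\end{equation}
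Define a linear map $\mathbf e:C_h\to\widetilde J^{\otimes h}$ by $\mathbf e(\sigma)=e_{b_1b_2}\otimes\dots\otimes e_{b_hb_1}$.

\subsection{}
We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm: counterexample}]
Take $F$ as in Proposition \ref{prop: F}. Let $J\subset\widetilde J$ be the subalgebra generated by the arrows $e_{b_ib_{i+1}}$ of the finitely many simplices that occur in $F_1,\dots,F_d$. Then $J^{2n+2}=0$, and $J$ is finite-dimensional. Since $\tr$ vanishes on commutators, $\chi(g)=\tr(\log g)$ is a character of $\sH=1+J$.

We regard functions on $\sH$ as polynomials in $x=\log g\in J$. Let $\sigma$ be a simplex occurring in $F_h$, with beads $b_i$, and put
\[
x_\sigma=y_1e_{b_1b_2}+\dots+y_he_{b_hb_1},
\]
where the $y_i$ are commuting variables. For a polynomial map $\Phi$ on $J$, let $\Lambda_\sigma(\Phi)$ be $1/h$ times the coefficient of $y_1\cdots y_h$ in $\Phi(x_\sigma)$. Let $\Lambda$ be the sum over all $h$ and $\sigma$ of the $\Lambda_\sigma$, each multiplied by the coefficient of $\sigma$ in $F_h$. We claim that for $j\leq d$ and $f_1,\dots,f_j\in u\KK[[u]]$,
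\begin{equation}\label{eq: Lambda}
\Lambda\big(f_1(x)\otimes\dots\otimes f_j(x)\big)=\sum_{\gamma}\gamma_*\,\mathbf e\big(F(f_{\gamma(1)},\dots,f_{\gamma(j)})\big).
\end{equation}
Here $\gamma$ runs over the permutations of $\{1,\dots,j\}$ that fix $1$, and $\gamma_*$ moves the $l$-th tensor factor to position $\gamma(l)$.

It suffices to check this for $f_l=u^{r_l}$. Since the beads are distinct, \eqref{eq: arcs} gives, modulo the squares of the $y_i$,
\[
x_\sigma^m\equiv\sum_{i=1}^hy_i\cdots y_{i+m-1}\,e_{b_ib_{i+m}}\quad(m\leq h),\hspace{.4in}x_\sigma^m\equiv0\quad(m>h).
\]
So the coefficient of $y_1\cdots y_h$ in $x_\sigma^{r_1}\otimes\dots\otimes x_\sigma^{r_j}$ is zero unless $h=|r|$. If $h=|r|$, it has one term for each way of cutting the cycle of beads into arcs labelled $1,\dots,j$, where arc $l$ has $r_l$ arrows. Such a cutting is given by the bead at which arc $1$ starts, together with the order $\gamma$ in which the arcs follow each other. Since $F_h$ is rotation invariant, the $h$ starting beads contribute equally after summing over $\sigma$. This cancels the factor $1/h$ and proves \eqref{eq: Lambda}.

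An element of $\Cf(T_n(M),\sH)$ is a polynomial of degree at most $n$ in the coordinates of $g-1$ and $g^{-1}-1$. Equivalently, it is such a polynomial in the coordinates of $\beta_1(x)$ and $\beta_2(x)$. A sequence $r$ with at most $n$ entries, all equal to $1$ or $2$, has $\kappa(r)\leq n$. Also $\Lambda$ kills the constants. So by \eqref{eq: Lambda} and Proposition \ref{prop: F}, the form $\Lambda$ vanishes on $\Cf(T_n(M),\sH)$. On the other hand, every loop $e_{bb}$ is a turn, so
\[
\Lambda(\chi)=\tr\mathbf e(F_1)=\mass(F_1)\neq0.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm: B}, since $n<\lfloor k/2\rfloor$ means that $k\geq2n+2$.

\begin{rem}
One may also restrict attention to the powers $\inEnd(M)^{\otimes n}$. They always detect $\fu(M)$ if $k\leq3n+1$, by Proposition \ref{prop: sufficient}(b). They need not do so if $k\geq4n+2$, by Theorem \ref{thm: counterexample}. We have not determined the exact threshold for this variant when $n\geq2$.
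\end{rem}

\section{Application to realization functors}\label{sec: application}

\subsection{}
Let $\mathfrak R:\bT\to\bT'$ be an exact $\KK$-linear tensor functor between neutral tannakian categories over $\KK$. Give $\mathfrak RM$ the induced filtration. One always has $\fu(\mathfrak RM)\subset\mathfrak R\fu(M)$. For the Hodge realization of motives, equality is the unipotent part of the Hodge conjecture, which is considered in \cite[\S5]{Es24} for 1-motives.

\begin{thm}\label{thm: realization}
Assume (C1), and assume that $\mathfrak R$ is an equivalence from $\bS$ to the tannakian subcategory generated by the $\mathfrak RA_i$. Let $X=T_n(M)$ with $n=\lfloor k/2\rfloor$; if $k\leq4$, one may instead take $X=\inEnd(M)$. Then $\fu(\mathfrak RM)=\mathfrak R\fu(M)$ if and only if $\mathfrak R$ is full on the subquotients of the objects $S\otimes X$ with $S\in\bS$.

The statement is false for $T_n(M)$ if $1\leq n<\lfloor k/2\rfloor$, and for $\inEnd(M)$ if $k\geq5$.
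\end{thm}

\begin{proof}
Use a fiber functor of $\bT'$ and its composite with $\mathfrak R$. Let $\sG'\subset\sG$ be the fundamental group of $\mathfrak RM$, and put $\fu'=\fu(\mathfrak RM)$. The hypothesis on $\bS$ gives $\sG=\sG'\sU$. If $\fu'=\fu$, then $\sG'=\sG$, and $\mathfrak R$ is full on all of $\langle M\rangle^\otimes$.

Suppose $\fu'\neq\fu$. The image $Y$ of $\fu'$ in $\fu^\ab$ is then a proper subspace. It is stable under $\sG'$ and $\sU$, so it is a subobject. Let $Z$ be the quotient by $Y$ of the extension of Remark \ref{rem: universal}. Then $\fu$ acts nontrivially on $Z$, while $\fu'$ acts by zero. So $Z\to\one$ has no section, but $\mathfrak RZ\to\one$ has one. By (D2), both $Z$ and $\one$ are subquotients of some $S\otimes X$. Hence $\mathfrak R$ is not full on these subquotients.

For the last assertion, take the restriction functor $\Rep(\sH)\to\Rep(\sH')$ of Proposition \ref{prop: translation}(b), for the examples of \S\ref{sec: optimality}. It is full on the subquotients of the $X^{\oplus a}$, because $\sH$ and $\sH'$ span the same algebra of operators on $X$. It does not preserve $\fu(M)$, because $\sH'\neq\sH$.
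\end{proof}

\end{document}
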